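\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp oracle inequality for stationary points of nonconvex penalized M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a penalized empirical risk is not convex, a stationary point is usually all that one can compute. Elsener and van de Geer showed that such points obey a sharp oracle inequality. We prove their theorem, with the same hypotheses and constants, by adding three inequalities. Weak decomposability is applied to a single auxiliary vector. The case distinction on the population gradient, the derivation of a cone condition and the separate lemma on the penalty are not needed. The same lines give a stronger bound, and a two-dimensional example shows that all steps of the proof can be equalities at once.
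\end{abstract}

\noindent\textbf{Keywords:} effective sparsity, sharp oracle inequality, stationary points, weak decomposability.

\section{Introduction}

\subsection{Background and motivation}

Nonconvex losses are common in robust regression, in regression with noisy covariates and in principal component analysis. A descent method applied to such a loss may stop away from the global minimum. A useful statistical guarantee should therefore rest on first order conditions alone.

Let $Z_1,\dots,Z_n$ be independent observations, let $\mathcal C\subseteq\mathbb R^p$ be convex, and let $\rho(\beta,z)$ be a loss that is differentiable in $\beta$. The empirical risk and the risk are
\[
R_n(\beta)=\frac1n\sum_{i=1}^n\rho(\beta,Z_i),\qquad R(\beta)=\mathbb E R_n(\beta),
\]
with gradients $\dot R_n$ and $\dot R$. Fix a norm $\Omega$ on $\mathbb R^p$ and a tuning parameter $\lambda>0$. We call $\tilde\beta\in\mathcal C$ a \emph{stationary point} of $R_n+\lambda\Omega$ if, for some $\tilde z\in\partial\Omega(\tilde\beta)$,
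\begin{equation}\label{eq:stat}
\bigl(\dot R_n(\tilde\beta)+\lambda\tilde z\bigr)^T(\beta-\tilde\beta)\ge0\quad\text{for all }\beta\in\mathcal C.
\end{equation}
Here $\tilde z\in\partial\Omega(\tilde\beta)$ means that $\tilde z^T(\beta-\tilde\beta)\le\Omega(\beta)-\Omega(\tilde\beta)$ for all $\beta\in\mathbb R^p$.

The main theorem of Elsener and van de Geer \cite[Theorem 2.1]{EG} bounds $R(\tilde\beta)$ by the risk $R(\beta^\star)$ of an oracle plus a remainder, and controls $\tilde\beta-\beta^\star$ at the same time. It is called \emph{sharp} because $R(\beta^\star)$ has coefficient one. Our purpose is to give a short and self-contained proof.

Two choices shorten the argument. First, we decompose the penalty at the vector that agrees with $\beta^\star$ on the active set and with the error $\tilde\beta-\beta^\star$ off it. This produces in one line the three norms that occur in the theorem. Second, we keep the negative contribution of the inactive coordinates. The effective sparsity then enters through an inequality valid for every vector, so we never have to show that the error lies in a cone.

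\subsection{Related literature}

Sharp sparsity oracle inequalities for the Lasso go back to Koltchinskii, Lounici and Tsybakov \cite{KLT}, who obtained the constant one from the first order condition. Van de Geer extended them to weakly decomposable norms \cite{G14} and to general convex losses \cite[Theorem 7.1]{G16}. Loh and Wainwright \cite{LW} bounded the estimation error of stationary points of nonconvex problems. The proof in \cite{EG} is modelled on that of \cite{G16}. It is the only earlier proof of the full theorem that we know.

The ideas we use have precedents in more special settings. The auxiliary vector is the one behind the deviation inequality of Negahban, Ravikumar, Wainwright and Yu \cite{NRWY} for decomposable norms. Keeping the negative term is the idea behind the compatibility factor in Dalalyan, Hebiri and Lederer \cite[Section 3]{DHL}, who build on Sun and Zhang \cite{SZ}. Luu, Fadili and Chesneau \cite{LFC} combine that factor with a conjugate function to treat minimizers of uniformly convex losses.

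The closest short arguments are those of Bellec and Tsybakov \cite[Section 4]{BT} and of Bellec, Lecu\'e and Tsybakov \cite[Sections 3 and 4]{BLT}. They also retain the curvature term and turn to the cone only at the end. They concern least squares with an oracle that has no inactive part, and in that case our bound on the risk is obtained essentially as theirs is. What we add is an arrangement of these ideas in which the whole theorem follows from one sum. This includes the nonconvex loss, the general margin, the inactive part of the oracle and the estimation error.

\subsection{Organization of the paper}

Section \ref{s:oracle} gives the conditions, the theorem and a strengthening of it. Section \ref{s:appl} treats quadratic margins and exhibits a case of equality. Section \ref{s:disc} compares the proof with the original one. The proof of the theorem is Appendix \ref{a:main}, and it relies on no other result. The remaining statements are proved in Appendix \ref{a:rest}.

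\section{Sharp oracle inequality}\label{s:oracle}

The conditions and definitions in this section are those of \cite{EG}.

\subsection{Conditions on the risk}

Curvature is required of $R$ only.

\begin{condition}[Two point margin condition]\label{c:margin}
For a semi-norm $\tau$ and an increasing, strictly convex function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$,
\begin{equation}\label{eq:margin}
R(\beta_1)-R(\beta_2)-\dot R(\beta_2)^T(\beta_1-\beta_2)\ge G(\tau(\beta_1-\beta_2))
\quad\text{for all }\beta_1,\beta_2\in\mathcal C.
\end{equation}
\end{condition}

We write $H(v)=\sup_{u\ge0}\{uv-G(u)\}$ for the convex conjugate of $G$, and set $H(\infty)=\infty$.

\subsection{Conditions on the regularization term}

For $S\subseteq\{1,\dots,p\}$, the vector $v_S$ is obtained from $v$ by setting the coordinates outside $S$ to zero. Where needed we identify it with an element of $\mathbb R^{|S|}$.

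\begin{definition}[Weak decomposability, \cite{G14}]
The norm $\Omega$ is weakly decomposable for $S$ if some norm $\Omega^{S^c}$ on $\mathbb R^{p-|S|}$ satisfies
\begin{equation}\label{eq:wd}
\underline\Omega(v):=\Omega(v_S)+\Omega^{S^c}(v_{S^c})\le\Omega(v)\quad\text{for all }v\in\mathbb R^p.
\end{equation}
\end{definition}

\subsection{Effective sparsity}

The next quantity links the penalty to the semi-norm $\tau$.

\begin{definition}[Effective sparsity, \cite{G14,EG}]
Let $\Omega$ be weakly decomposable for $S$, and let $L>0$. The effective sparsity is $\Gamma_\Omega^2(\tau,L,S)$, where
\begin{equation}\label{eq:gamma}
\frac1{\Gamma_\Omega(\tau,L,S)}=\min\bigl\{\tau(v_S-v_{S^c}):\ \Omega(v_S)=1,\ \Omega^{S^c}(v_{S^c})\le L\bigr\}.
\end{equation}
\end{definition}

We use the conventions $1/0=\infty$, $1/\infty=0$ and $\min\emptyset=\infty$.

\subsection{Main result}

Fix an oracle $\beta^\star\in\mathcal C$ and an active set $S$ for which $\Omega$ is weakly decomposable. The set $S$ need not contain the support of $\beta^\star$.

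\begin{theorem}[Theorem 2.1 in \cite{EG}]\label{t:main}
Assume Condition \ref{c:margin}. Assume also that, for some $\lambda_\varepsilon>0$, $\lambda_*\ge0$ and $0\le\gamma<1$, every $\beta'\in\mathcal C$ satisfies
\begin{equation}\label{eq:ep}
\Bigl|\bigl(\dot R_n(\beta')-\dot R(\beta')\bigr)^T(\beta^\star-\beta')\Bigr|
\le\lambda_\varepsilon\underline\Omega(\beta'-\beta^\star)+\gamma G(\tau(\beta'-\beta^\star))+\lambda_*.
\end{equation}
For $\lambda>\lambda_\varepsilon$ and $0\le\delta<1$ put
\[
\underline\lambda=\lambda-\lambda_\varepsilon,\qquad
\overline\lambda=\lambda+\lambda_\varepsilon+\delta\underline\lambda,\qquad
L=\frac{\overline\lambda}{(1-\delta)\underline\lambda}.
\]
Then every stationary point $\tilde\beta$ satisfies
\begin{equation}\label{eq:oracle}
\delta\underline\lambda\,\underline\Omega(\tilde\beta-\beta^\star)+R(\tilde\beta)
\le R(\beta^\star)+(1-\gamma)H\!\left(\frac{\overline\lambda\,\Gamma_\Omega(\tau,L,S)}{1-\gamma}\right)
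+2\lambda\Omega(\beta^\star_{S^c})+\lambda_*.
\end{equation}
\end{theorem}

The proof also allows the effective sparsity to be replaced by a compatibility factor of the kind used in \cite{DHL,LFC}.

\begin{corollary}\label{c:K}
In the setting of Theorem \ref{t:main}, let $0\le K<\infty$ satisfy
\begin{equation}\label{eq:K}
\Omega(v_S)-\Omega^{S^c}(v_{S^c})/L\le K\tau(v)\quad\text{for all }v\in\mathbb R^p.
\end{equation}
Then \eqref{eq:oracle} holds with $K$ in place of $\Gamma_\Omega(\tau,L,S)$.
\end{corollary}

\begin{remark}
The argument for \eqref{eq:compat} below shows that $K=\Gamma_\Omega(\tau,L,S)$ satisfies \eqref{eq:K} whenever it is finite. A finite $K$ may also exist when $\Gamma_\Omega(\tau,L,S)=\infty$; see Proposition \ref{p:equal}.
\end{remark}

\begin{remark}
The proof uses \eqref{eq:stat} only at $\beta=\beta^\star$ and \eqref{eq:margin} only at $(\beta_1,\beta_2)=(\beta^\star,\tilde\beta)$. It uses \eqref{eq:ep} only at $\beta'=\tilde\beta$, without the absolute value. Convexity and monotonicity of $G$ play no role.
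\end{remark}

\section{Applications to specific problems}\label{s:appl}

\subsection{Quadratic margin and $\ell_1$ penalty}

The $\ell_1$-penalized examples in \cite{EG} all have a quadratic margin. Their deterministic part is the following statement. Showing that \eqref{eq:ep} has high probability in a given model is a separate matter, which we do not revisit.

\begin{corollary}\label{c:quad}
In the setting of Theorem \ref{t:main}, let $\Omega$ and $\Omega^{S^c}$ be $\ell_1$-norms. Suppose that $G(u)=\kappa u^2$ and that $\tau(v)^2\ge\Lambda\|v\|_2^2$ for all $v$, where $\kappa,\Lambda>0$. Then
\[
\delta\underline\lambda\|\tilde\beta-\beta^\star\|_1+R(\tilde\beta)
\le R(\beta^\star)+\frac{\overline\lambda^2|S|}{4\kappa\Lambda(1-\gamma)}+2\lambda\|\beta^\star_{S^c}\|_1+\lambda_*.
\]
\end{corollary}

\subsection{A problem in which the bound is attained}

For the Lasso, lower bounds involving compatibility constants are given in \cite{B18,G18}. Under the general hypotheses used here, the bound can hold with equality. In such a case every step of our proof is an equality.

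\begin{proposition}\label{p:equal}
Let $\lambda,\lambda_\varepsilon,\lambda_*,\gamma,\delta$ be any constants allowed in Theorem \ref{t:main}, and let $K>0$ and $r\ge0$. There is a problem with $p=2$, $\Omega=\|\cdot\|_1$, $G(u)=u^2/2$ and $\Omega(\beta^\star_{S^c})=r$ that meets the assumptions of Corollary \ref{c:K} and in which, with probability at least $1/2$, some stationary point attains the bound of that corollary.

One can arrange that $\Gamma_\Omega(\tau,L,S)=\infty$. If $r=0$, one can instead arrange that $\Gamma_\Omega(\tau,L,S)=K$, so that \eqref{eq:oracle} itself is attained.
\end{proposition}

\section{Discussion}\label{s:disc}

The proof in Appendix \ref{a:main} removes three parts of the proof in \cite[Appendices A and B]{EG}.
\begin{enumerate}
\item The original proof compares $\dot R(\tilde\beta)^T(\beta^\star-\tilde\beta)$ with a threshold made of four terms, and proves the theorem separately on either side of it. Here both gradients cancel in a sum, and the margin condition is invoked once.
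\item In its second case, the original proof derives a cone condition for the error and then returns to an earlier inequality with this information. Here we use \eqref{eq:compat}. Its verification is one sign check, which involves neither the risks nor stationarity.
\item The original proof decomposes the penalty at $\tilde\beta$, in a lemma called the triangle property. To pass from $\tilde\beta_{S^c}$ to the error, it then needs the triangle inequality for $\Omega^{S^c}$ and a comparison of $\Omega^{S^c}$ with $\Omega$. The single line \eqref{eq:hybrid} replaces the lemma and both of these steps.
\end{enumerate}
What remains is one use each of the margin condition, the empirical process condition, stationarity, weak decomposability, and the definitions of $\Gamma_\Omega$ and $H$. The only other tool is the triangle inequality for $\Omega$.

\appendix

\section{Proof of Theorem \ref{t:main}}\label{a:main}

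\begin{proof}
We may assume that $\Gamma=\Gamma_\Omega(\tau,L,S)$ is finite. Put $h=\tilde\beta-\beta^\star$ and
\[
a=\Omega(h_S),\qquad b=\Omega^{S^c}(h_{S^c}),\qquad r=\Omega(\beta^\star_{S^c}),\qquad t=\tau(h).
\]
Then
\begin{equation}\label{eq:compat}
a-b/L\le\Gamma t,
\end{equation}
for if the left side is positive, $v=(h_S-h_{S^c})/a$ is admissible in \eqref{eq:gamma} and gives $a\le\Gamma t$.

Applying \eqref{eq:wd} to $w=\beta^\star_S+h_{S^c}=\tilde\beta-h_S-\beta^\star_{S^c}$, with the triangle inequality on either side, we get
\begin{equation}\label{eq:hybrid}
\Omega(\beta^\star)-r+b\le\Omega(\beta^\star_S)+b\le\Omega(w)\le\Omega(\tilde\beta)+a+r.
\end{equation}
Now \eqref{eq:margin}, \eqref{eq:ep}, and \eqref{eq:stat} followed by \eqref{eq:hybrid} give, respectively,
\begin{align*}
R(\tilde\beta)-R(\beta^\star)-\dot R(\tilde\beta)^Th&\le-G(t),\\
\dot R(\tilde\beta)^Th-\dot R_n(\tilde\beta)^Th&\le\lambda_\varepsilon(a+b)+\gamma G(t)+\lambda_*,\\
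\dot R_n(\tilde\beta)^Th&\le-\lambda\tilde z^Th\le\lambda\bigl(\Omega(\beta^\star)-\Omega(\tilde\beta)\bigr)\le\lambda(a-b+2r).
\end{align*}
Sum these, and add $\delta\underline\lambda\,\underline\Omega(h)=\delta\underline\lambda(a+b)$ to both sides. On the right, $a$ has coefficient $\overline\lambda$ and $b$ has coefficient $-(1-\delta)\underline\lambda=-\overline\lambda/L$. By \eqref{eq:compat} and the definition of $H$,
\begin{align*}
\delta\underline\lambda\,\underline\Omega(h)+R(\tilde\beta)-R(\beta^\star)-2\lambda r-\lambda_*
&\le\overline\lambda(a-b/L)-(1-\gamma)G(t)\\
&\le\overline\lambda\Gamma t-(1-\gamma)G(t)
\le(1-\gamma)H\!\left(\frac{\overline\lambda\Gamma}{1-\gamma}\right).\qedhere
\end{align*}
\end{proof}

\section{Proofs of the remaining statements}\label{a:rest}

\begin{proof}[Proof of Corollary \ref{c:K}]
In Appendix \ref{a:main} the definition of $\Gamma$ is used only to obtain \eqref{eq:compat}. With $K$ in place of $\Gamma$, that inequality is \eqref{eq:K} at $v=h$.
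\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quad}]
Since $\|v_S\|_1\le\sqrt{|S|}\,\|v\|_2$, inequality \eqref{eq:K} holds with $K=\sqrt{|S|/\Lambda}$. Apply Corollary \ref{c:K}, noting that $H(y)=y^2/(4\kappa)$ for $y\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:equal}]
Take $S=\{1\}$, $\Omega^{S^c}=|\cdot|$ and $\tau=|\ell|$, where $\ell(v)=(v_1-v_2/L)/K$. Then \eqref{eq:K} holds, and the choice $v=(1,-L)^T$ in \eqref{eq:gamma} shows that $\Gamma_\Omega(\tau,L,S)=\infty$. If $r=0$ we may instead take $\ell(v)=v_1/K$, for which \eqref{eq:K} holds and $\Gamma_\Omega(\tau,L,S)=K$. Put
\[
t=\frac{\overline\lambda K}{1-\gamma},\qquad a=Kt+\frac rL,\qquad
\beta^\star=(a,r)^T,\qquad\mathcal C=\{\theta\beta^\star:0\le\theta\le1\}.
\]
With either choice of $\ell$ we have $\ell(\beta^\star)=t$. Define the affine function $x=x(\beta)=\ell(\beta^\star-\beta)/t$. On $\mathcal C$ it satisfies $0\le x\le1$ and $\beta^\star-\beta=x\beta^\star$. The derivative of a function $f(x(\beta))$ in the direction $\beta^\star-\beta$ is $-xf'(x)$.

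Let $n=1$, let $Z_1$ be uniform on $\{-1,1\}$, and set
\[
\rho(\beta,z)=\tfrac12t^2x^2+cx-z\bigl(mx+\tfrac14\gamma t^2x^2\bigr),
\]
where $m=\lambda_\varepsilon(a+r)+\lambda_*$ and $c=\lambda(a+r)+m-(1-\gamma/2)t^2$. Then $R=t^2x^2/2+cx$, so \eqref{eq:margin} is an equality with $G(u)=u^2/2$. On $\mathcal C$ the left side of \eqref{eq:ep} equals
\[
mx+\tfrac12\gamma t^2x^2\le\lambda_\varepsilon(a+r)x+\gamma G(tx)+\lambda_*,
\]
and the last expression is the right side of \eqref{eq:ep}.

On the event $Z_1=1$ we have
\[
\dot R_n(0)^T\beta^\star=-\bigl(t^2+c-m-\tfrac12\gamma t^2\bigr)=-\lambda(a+r).
\]
Hence $\tilde\beta=0$ is stationary, with $\tilde z=(1,1)^T$. Using $\overline\lambda(1+1/L)=2\lambda$ and $\overline\lambda K=(1-\gamma)t$, we obtain
\begin{align*}
\delta\underline\lambda\|\tilde\beta-\beta^\star\|_1+R(\tilde\beta)-R(\beta^\star)
&=\overline\lambda(a+r)-\tfrac12(1-\gamma)t^2+\lambda_*\\
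&=\tfrac12(1-\gamma)t^2+2\lambda r+\lambda_*.
\end{align*}
Since $H(t)=t^2/2$, this is the bound of Corollary \ref{c:K}.
\end{proof}

\end{document}
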